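# Torsion growth in abelian covers: convergence outside the almost cyclic case, with the optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that the upper growth rate of homology torsion in the finite quotients of a $\mathbb Z^n$-cover is a Mahler measure. We replace the upper limit by a two-sided estimate valid for every finite-index subgroup $\Gamma\subset\mathbb Z^n$. It gives a true limit unless $\mathbb Z^n/\Gamma$, or one of finitely many specified subgroups of it, is almost cyclic. For all $\Gamma\subset q\mathbb Z^n$ the error is $O(\log q/q)$, which is optimal. In the remaining case we show that any failure of convergence is caused by boundedly many characters. For $n=2$, only boundedly many covers of each degree can be exceptional.

## 1. Introduction

Let $R=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let $M$ be a finitely generated $R$-module and $\Delta$ its first non-zero Alexander polynomial, that is, the order of its $R$-torsion submodule. Write $m(\Delta)$ for the logarithmic Mahler measure. For $\Gamma\subset\mathbb Z^n$ of finite index put
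$$A=\mathbb Z^n/\Gamma,\qquad \delta=\langle\Gamma\rangle=\min_{0\ne u\in\Gamma}|u|,\qquad E(\Gamma)=m(\Delta)-\frac{\log|\operatorname{tors}_{\mathbb Z}(M\otimes_R\mathbb Z[A])|}{|A|}.$$

### Previous results

Le [Le, Theorem 3] proved that $\liminf_{\delta\to\infty}E(\Gamma)=0$, extending results of Schmidt [Sc] and Silver–Williams [SW]; see also Raimbault [Ra]. The *limit conjecture* asserts that $E(\Gamma)\to0$ as $\delta\to\infty$. It holds for $n=1$. For $n\ge2$ the best results I know are the following. They concern the underlying averages of $\log|\Delta|$ over finite groups of roots of unity.

* Lind, Schmidt and Verbitskiy [LSV] proved convergence for atoral polynomials. Dimitrov and Habegger [DH, Theorem 1.2] obtained an error $O(\delta^{-\kappa})$, for some $\kappa>0$, for essentially atoral polynomials.
* For arbitrary polynomials, Dimitrov [Di] proved convergence along $\Gamma=q\mathbb Z^n$. He indicated a second proof through Habegger's counting theorem [Ha], and remarked that neither result appears able to handle general $\Gamma$.
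* Dimitrov's Diophantine input [Di, Theorem 4] is the bound $|f(\zeta)|\ge e^{-\varepsilon\varphi(N)}$ for non-degenerate $f$. It holds for all but $O_\varepsilon(1)$ of the $N$-torsion points outside finitely many proper torsion cosets.
* Habegger [Ha, Theorem 7] gave polynomial lower bounds for sums of roots of unity of almost all prime orders. For a five-term family, Cheng [Ch] recently obtained a quasipolynomial lower bound outside polylogarithmically many points of each order. A lower bound $e^{-o(N)}$ without exceptions is still open for that family.

### New results

For $0\neq f\in R$, let $L_f\subset\mathbb Z^n$ be the smallest primitive sublattice containing the differences of the exponents of $f$. Its rank is the *rank* of $f$. After multiplying by a monomial we have $f\in\mathbb Z[L_f]$.

An irreducible $f$ is *atoral* if some $g\in R\setminus fR$ vanishes at all zeros of $f$ in $(S^1)^n$. Call an irreducible factor $f$ of $\Delta$ *critical* if it has rank at least $2$ and is not atoral. For example, $x_1+x_1^{-1}+x_2+x_2^{-1}-3$ is of this type. Put
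$$A_f=L_f/(\Gamma\cap L_f)\subset A,\qquad N_f=\text{the exponent of }A_f,\qquad \rho(y)=\frac{\log(y+2)}{y}.$$
If $f$ has rank $n$, then $A_f=A$. This applies to every critical factor when $n=2$. Below, $\varphi$ is Euler's function.

**Theorem 1.** There is $C=C(M)$ such that, for every $\Gamma$ of finite index,
$$-C\rho(\delta)\ \le\ E(\Gamma)\ \le\ C\rho(\delta)+C\sum_{f\text{ critical}}\frac{\varphi(N_f)}{|A_f|}.$$

In particular $E(\Gamma)\to0$ whenever $\delta\to\infty$ and, for each critical $f$, the index of a largest cyclic subgroup of $A_f$ tends to infinity, however slowly. If there is no critical factor, the error is $O(\rho(\delta))$ for all $\Gamma$.

Put $\psi_f(\zeta)=\log^+(1/|f(\zeta)|)$ if $f(\zeta)\ne0$, and $\psi_f(\zeta)=0$ otherwise.

**Theorem 2.** There is $s=s(M)$ with the following property. Let $\sigma_f(\Gamma)$ be the sum of the $s$ largest terms of the family $(\psi_f(\zeta))$, where $\zeta$ runs over the characters of $A_f$. (If $|A_f|<s$, take all terms.) Let $m_f$ be the multiplicity of $f$ in $\Delta$. Then for every $\varepsilon>0$,
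$$E(\Gamma)=\sum_{f\text{ critical}}m_f\frac{\sigma_f(\Gamma)}{|A_f|}+O_{M,\varepsilon}(\delta^{-1/2+\varepsilon}).$$

The key new input is a power saving in Dimitrov's Diophantine theorem, with a bounded number of exceptions. For a finite set $U\subset\mathbb Z^n\setminus\{0\}$, call $z\in(\mathbb C^*)^n$ *$U$-generic* if $z^u\ne1$ for all $u\in U$. Let $\mu_N$ be the group of $N$-th roots of unity.

**Theorem 3.** Let $f\in R$ be irreducible of rank $n\ge2$. There are a finite set $U$ and constants $s,C$ such that, for every $N$, at most $s$ of the $U$-generic points $\zeta\in\mu_N^n$ satisfy
$$|f(\zeta)|\le\exp\big(-CN^{1-1/(2n)}\big).$$

**Corollary 4.** For every $M$ and every finite-index $\Gamma\subset q\mathbb Z^n$, we have $|E(\Gamma)|\le C(M)\rho(q)$. This rate is optimal. In particular, Le's formula holds with a true limit over the directed set of all finite-index subgroups, ordered by reverse inclusion.

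**Corollary 5.** Fix $M$ and $\kappa>0$. There are $\delta_0$ and, for each critical $f$, a set $\mathcal E_f$ of finite-index subgroups of $L_f$, such that $|E(\Gamma)|\le\kappa$ whenever $\delta\ge\delta_0$ and $\Gamma\cap L_f\notin\mathcal E_f$ for all critical $f$. Each $\mathcal E_f$ has

1. $O(1)$ members of any given index;
2. $O_\varepsilon(X^\varepsilon)$ members of index at most $X$;
3. $O(\log\log X)$ members of index at most $X$ in any chain of subgroups, for $X\ge 3$.

If $n=2$, then for every $j$, all but $O_{M,\kappa}(1)$ subgroups of index $j$ satisfy $|E(\Gamma)|\le\kappa$.

**Corollary 6.** The limit conjecture for all $n$ and $M$ is equivalent to the following statement: for each fixed $r$, every non-zero sum of $r$ elements of $\mu_N$ has modulus at least $e^{-o(N)}$.

I do not prove the full limit conjecture. Corollaries 5 and 6 describe what remains of it.

**Topology and dynamics.** Le [Le, §1.4, §3.6, Proposition 4.1] expresses each of the following as $|\operatorname{tors}_{\mathbb Z}(M\otimes\mathbb Z[A])|$ for a fixed module $M$:

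* the number of components of the group of $\Gamma$-periodic points of a Noetherian algebraic $\mathbb Z^n$-action;
* $|\operatorname{tors}H_i(\tilde X/\Gamma)|$ for a $\mathbb Z^n$-cover $\tilde X$ of a finite complex, where $\Delta=\Delta(H_i(\tilde X))$;
* the order of the first homology torsion of the $A$-cover of a homology sphere branched along an $n$-component link. Here $\Delta$ is the first non-zero Alexander polynomial of the link, up to factors $1-x_i$.

All our estimates therefore apply to these quantities.

**Sources of ideas.** Section 3 makes Le's algebraic reduction quantitative. Restriction to one-parameter subgroups, combined with the theorem of Bombieri–Masser–Zannier, is used in [Le] and [DH]. Passing to a Cartesian power of the hypersurface is an idea from [Di]. We use only its square, which has codimension two, and need no auxiliary polynomial.

## 2. Notation and quoted results

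Constants $C$ and implied constants may depend on the fixed polynomials, modules, sets $U$ and $\varepsilon$. They never depend on $\Gamma$ or on a varying torsion point. A *torsion coset* is a translate of a subtorus by a torsion point. For $k\in\mathbb Z^n$ write $\tau^k=(\tau^{k_1},\dots,\tau^{k_n})$ and $T_k=\{\tau^k:\tau\in\mathbb C^*\}$.

We use standard properties of the absolute logarithmic height $h$ [BG], and the following results.

**(L)** (Laurent [La].) A non-zero Laurent polynomial has no $U$-generic torsion zero, for a suitable finite $U$.

**(BMZ)** ([BMZ, Theorem 1.6].) Let $F_1,F_2$ be coprime Laurent polynomials over $\overline{\mathbb Q}$. There is a finite $U$ such that no common zero of the form $\eta\tau^k$, with $\eta$ torsion, $k\in\mathbb Z^n$ and $\tau\in\mathbb C^*$, is $U$-generic.

**(H)** (Habegger [Ha, Theorem 2].) Let $Y\subset\mathbb R^n$ be closed and definable in $\mathbb R_{\rm an}$. Let $Y^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. Given $\varepsilon>0$, there are $c,\vartheta>0$ such that for all $\lambda\ge1/\vartheta$ and $X\ge1$, at most $cX^\varepsilon$ points $\theta\in\mathbb Q^n$ satisfy the following conditions: each coordinate has multiplicative height at most $X$, $\operatorname{dist}(\theta,Y)<X^{-\lambda}$, and $\operatorname{dist}(\theta,Y^{\rm alg})\ge X^{-\vartheta\lambda}$. Here we use the maximum norm, and $\operatorname{dist}(\theta,\emptyset)=\infty$.

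**(Ax)** ([Ax].) The image under $\theta\mapsto e^{2\pi i\theta}$ of a non-constant analytic semialgebraic arc in $\mathbb R^n$ is Zariski dense in a coset of a positive-dimensional subtorus.

**(N)** (Nazarov [Na].) If $p=\sum c_j\tau^j$ has at most $r$ terms and $J\subset S^1$ has normalized measure $|J|>0$, then $\sum|c_j|\le(C/|J|)^{r-1}\sup_J|p|$, with $C$ absolute.

**(B)** (Baker [Ba, Theorem 3.1].) For a fixed one-variable integer Laurent polynomial $f$ and $\xi\in\mu_N$, we have $\psi_f(\xi)\ll\log 2N$.

**(Ł)** (Łojasiewicz; see [DM, 4.14].) If $g_1,g_2$ are continuous and $\mathbb R_{\rm an}$-definable on a compact set, and $g_2$ vanishes wherever $g_1$ does, then $|g_2|\le C|g_1|^{1/C}$.

**(YC)** ([YC, Chapter 5].) A real algebraic set of bounded degree and dimension at most $d$, contained in a fixed ball, can be covered by $O(y^{-d})$ balls of radius $y$, uniformly for $0<y\le1$.

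Let $G=\{\zeta:\zeta^u=1\text{ for all }u\in\Gamma\}$ be the character group of $A$. Every finite subgroup of $(\mathbb C^*)^n$ arises this way. The function $\rho$ is decreasing, and $\rho(cy)\ll_c\rho(y)$. Minkowski's theorem gives $\delta\ll|G|^{1/n}$. Hence, with $\ell=\log(2|G|)$,
$$|G|^{-1/n}\ell\ll\rho(\delta).\tag{1}$$

The order $o_u$ in $A$ of a non-zero $u\in\mathbb Z^n$ is at least $\delta/|u|$. Exactly $|G|/o_u$ points of $G$ satisfy $\zeta^u=1$. So
$$\#\{\zeta\in G\text{ not $U$-generic}\}\ll|G|/\delta.\tag{2}$$

Let $S$ be a finite Galois-stable set of torsion points and let $f\in R$. The product of the non-zero values of $f$ on $S$ is a non-zero integer. Therefore
$$0\le\sum_{\zeta\in S,\ f(\zeta)\ne0}\log|f(\zeta)|\ll|S|,\qquad\sum_{\zeta\in S}\psi_f(\zeta)\ll|S|.\tag{3}$$
In particular $\psi_f(\zeta)\ll\varphi(N)$ for $\zeta\in\mu_N^n$.

Let $\Gamma^*\supset\mathbb Z^n$ be the dual lattice. It has a non-zero vector of length $\ll|G|^{-1/n}$. By the transference theorem it has $n$ independent vectors of length $\ll1/\delta$ [Ca]. A primitive vector $w$ of $\Gamma^*$ can be written $w=k/\nu$, with $k$ primitive in $\mathbb Z^n$ and $\nu\in\mathbb N$. Since $\Gamma\cdot w=\mathbb Z$,
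$$\Gamma\cdot k=\nu\mathbb Z,\qquad G\cap T_k=\{\xi^k:\xi\in\mu_\nu\}.\tag{4}$$

## 3. From torsion to a product over characters

**Proposition 7.** We have
$$\log|\operatorname{tors}_{\mathbb Z}(M\otimes\mathbb Z[A])|=\sum_{\zeta\in G,\ \Delta(\zeta)\ne0}\log|\Delta(\zeta)|+O(|A|\rho(\delta)).$$

Call an abelian group depending on $\Gamma$ *small* if it is finite and the logarithm of its order is $O(|A|\rho(\delta))$. Write $t(\cdot)=\log|\operatorname{tors}_{\mathbb Z}(\cdot)|$, and write $\approx$ for equality up to $O(|A|\rho(\delta))$. A homomorphism with small kernel and cokernel preserves $t$ up to $\approx$.

Let $\Lambda'\subset\Lambda\subset\mathbb Z^j$ be lattices, and let $v_i\in\Lambda'$ span $\Lambda'\otimes\mathbb Q$. The saturation of $\Lambda'$ in $\Lambda$ has covolume at least $1$. By Hadamard's inequality,
$$|\operatorname{tors}(\Lambda/\Lambda')|\le\operatorname{vol}\Lambda'\le\prod_i\max(1,|v_i|).\tag{5}$$

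Fix a finite $U$, to be taken large in terms of $M$. Let $S$ be the set of $U$-generic points of $G$. Let $\mathfrak a\subset\mathbb Z[A]$ be the ideal of elements vanishing on $S$, and put $B=\mathbb Z[A]/\mathfrak a$. The group $B$ is free abelian. Since $S$ is Galois-stable, $B\otimes\mathbb C=\mathbb C^S$.

**Lemma 8.** $t(M\otimes\mathbb Z[A])\approx t(M\otimes B)$.

*Proof.* Take $A$ as an orthonormal basis of $\mathbb R[A]$. For $u\in U$, the sums over the cosets of the cyclic subgroup generated by $u$ are $|A|/o_u$ vectors of length $\sqrt{o_u}$. They span the functions on $G$ supported on $\{\zeta^u=1\}$. As $u$ varies, these vectors lie in $\mathfrak a$ and span $\mathfrak a\otimes\mathbb Q$. By (5),
$$\log\operatorname{vol}\mathfrak a\le\sum_{u\in U}\frac{|A|\log o_u}{2o_u}\ll|A|\rho(\delta).$$

Let $\partial:R^{j_1}\to R^{j_0}$ present $M$, so that $M\otimes\mathfrak a=\mathfrak a^{j_0}/\partial\mathfrak a^{j_1}$. The images under $\partial$ of the same vectors, placed in each of the $j_1$ coordinates, have length $\ll\sqrt{o_u}$. So (5) also gives $t(M\otimes\mathfrak a)\approx0$.

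Let $\mathfrak b$ be the ideal of elements vanishing on $G\setminus S$. It is the orthogonal complement of the primitive lattice $\mathfrak a$. Hence $Q=\mathbb Z[A]/(\mathfrak a+\mathfrak b)$ has order $(\operatorname{vol}\mathfrak a)^2$ and is small. The natural maps
$$\mathbb Z[A]\longrightarrow B\oplus\mathbb Z[A]/\mathfrak b\longleftarrow B\oplus\mathfrak a$$
are injective with cokernel $Q$. A free resolution of $M$ shows that $M\otimes Q$ and $\operatorname{Tor}_1^R(M,Q)$ have order at most $|Q|^C$. Tensoring the two maps with $M$ proves the lemma. ∎

**Lemma 9.** Let $f,g\in R$ be non-zero and coprime in $R$. If $U$ contains the set given by (BMZ) for $f,g$, then $\bar B=B/(f,g)B$ is small.

*Proof.* The ring $\bar B$ is finite, since $f$ and $g$ have no common zero in $S$.

Choose a primitive $w=k/\nu\in\Gamma^*$ with $|w|\ll1/\delta$ that is not orthogonal to any difference of two distinct exponents of $f$, or of $g$. To find it, take a combination with bounded integer coefficients of $n$ independent short vectors, avoiding these finitely many hyperplanes, and divide to make it primitive.

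Put $\Gamma'=\Gamma\cap k^\perp$. Then $\mathbb Z^n/\Gamma'\cong\Phi\times\mathbb Z$, where $\Phi$ is finite and the second coordinate is $b\mapsto b\cdot k$. By (4), $|\Phi|=|A|/\nu$. Thus
$$|\Phi||k|=|A||w|\ll|A|/\delta.$$
The ring $\bar B$ is a quotient of $\mathbb Z[\mathbb Z^n/\Gamma']=\mathbb Z[\Phi][\tau^{\pm1}]$. In this ring distinct terms of $f$ have distinct degrees in $\tau$, and likewise for $g$.

Let $r$ be the number of terms of $f$. Put $P=\prod_{u\in U}(x^u-1)^r$ and $W_j=\bigoplus_{|i|\le j}\mathbb Z[\Phi]\tau^i$. Choose an integer $1\le D\ll|k|$ with $f,g,P\in W_D$.

*Step 1: $W_D$ surjects onto $\bar B$.* For each prime $p$, one of $f,g$ is non-zero modulo $p$. The highest and lowest coefficients of that reduction are units of $\mathbb F_p[\Phi]$. Division with remainder shows that $W_D$ surjects onto $\bar B/p\bar B$. Since $\bar B$ is finite, the claim follows.

*Step 2: $PW_D$ lies in the rational span of $\Lambda'=fW_{3D}+gW_{3D}$.* It suffices to check this over $\mathbb C$, after applying each character $\chi$ of $\Phi$. Applying $\chi$ amounts to restricting to a torsion coset $\tau\mapsto\eta\tau^k$.

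The polynomial $f_\chi$ has exactly $r$ terms, so its non-zero roots have multiplicity less than $r$. By (BMZ), $\gcd(f_\chi,g_\chi)$ therefore divides $P_\chi$. So each element of $(PW_D)_\chi$ has the form $af_\chi+bg_\chi$ with $a,b\in\mathbb C[\tau^{\pm1}]$. Reducing $b$ modulo $f_\chi$, we may assume that its exponents lie in $[-D,D]$. Those of $af_\chi$ then lie in $[-2D,2D]$, and those of $a$ lie in $[-3D,3D]$. This proves the claim.

*Step 3.* By Steps 1 and 2, $P\bar B$ lies in the image of $\operatorname{tors}(W_{4D}/\Lambda')$. The lattice $\Lambda'$ is generated by $O(D|\Phi|)$ vectors of bounded length. By (5), $\log|P\bar B|\ll|A|/\delta$.

Finally, $\bar B/P\bar B$ is a quotient of $B/PB$, which has order $\prod_{\zeta\in S}|P(\zeta)|$. For $u\in U$, the integer $\prod_{\zeta\in S}|\zeta^u-1|$ divides
$$\prod_{\zeta\in G,\ \zeta^u\ne1}|\zeta^u-1|=o_u^{|A|/o_u}.$$
So $\bar B/P\bar B$ is small too. ∎

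**Lemma 10.** Let $\mathfrak p\subset R$ be prime and let $U$ be sufficiently large. Then $\operatorname{Tor}_1^R(R/\mathfrak p,B)$ is small. If $\mathfrak p$ is not principal, $B/\mathfrak pB$ is small. If $\mathfrak p=(f)\ne0$, then $|B/fB|=\prod_{\zeta\in S}|f(\zeta)|$.

*Proof.* The case $\mathfrak p=0$ is trivial. Otherwise choose an irreducible $f\in\mathfrak p$. By (L) we may assume that $f$ has no zero in $S$. Then $f$ acts injectively on $B$, with determinant $\prod_Sf(\zeta)$. This settles the case $\mathfrak p=(f)$.

In the remaining case take $g\in\mathfrak p\setminus(f)$ and put $J=(f,g)$. By Lemma 9, $B/JB$ is small, and hence so is $B/\mathfrak pB$. The Koszul resolution identifies $\operatorname{Tor}_1(R/J,B)$ with the kernel of $g$ on the finite group $B/fB$. This kernel has the same order as the cokernel $B/JB$. Now use the exact sequence
$$\operatorname{Tor}_1(R/J,B)\to\operatorname{Tor}_1(R/\mathfrak p,B)\to(\mathfrak p/J)\otimes B.$$
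Its last term is a quotient of a fixed power of $B/JB$. ∎

*Proof of Proposition 7.* Every finitely generated module has a finite filtration with quotients $R/\mathfrak p$. By Lemma 10, its first Tor with $B$ is small once $U$ is large.

Let $M_0$ be the $R$-torsion submodule of $M$, and embed $M_1=M/M_0$ in a free module $R^j$. Take $U$ large enough for filtrations of $M_0$, $M_1$ and $R^j/M_1$.

The $\mathbb Z$-torsion of $M_1\otimes B$ lies in the kernel of $M_1\otimes B\to B^j$. This kernel is $\operatorname{Tor}_1(R^j/M_1,B)$, so $t(M_1\otimes B)\approx0$.

The primes in the filtration of $M_0$ are non-zero. The product of the generators of the principal ones is $\Delta$, up to a unit. By Lemma 10, $M_0\otimes B$ is finite and
$$\log|M_0\otimes B|\approx\sum_{\zeta\in S}\log|\Delta(\zeta)|.$$
The exact sequence
$$\operatorname{Tor}_1(M_1,B)\to M_0\otimes B\to M\otimes B\to M_1\otimes B\to0$$
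gives the same estimate for $t(M\otimes B)$. Apply Lemma 8. By (2) and (3), we may replace $S$ by $\{\zeta\in G:\Delta(\zeta)\ne0\}$. ∎

## 4. Torsion points near a set of codimension two

For a function $\psi$ from the torsion points to $[0,\infty)$ and a real number $t\ge0$, put
$$I_G(\psi,t)=\frac1{|G|}\sum_{\zeta\in G}(\psi(\zeta)-t)^+.$$
Call $\psi$ *tame* if there is $C$ such that $I_G(\psi,t)\le C(e^{-t/C}+\rho(\delta))$ for all $\Gamma$ and $t\ge0$.

Bounded functions are tame. Tameness is preserved by sums, by positive multiples and by passing to smaller non-negative functions. It is also preserved by pull-back along the restriction map $(\mathbb C^*)^n\to\operatorname{Hom}(L,\mathbb C^*)$, for a non-zero primitive sublattice $L$. Indeed, $G$ maps onto the character group of $L/(\Gamma\cap L)$, and $\langle\Gamma\cap L\rangle\gg\delta$ in a fixed basis of $L$.

For a Laurent polynomial $F$ and $0\ne k\in\mathbb Z^n$, write
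$$F(z\tau^k)=\sum_jF^{k,j}(z)\tau^j,\qquad a_{F,k}(z)=\max_j|F^{k,j}(z)|.$$
The $F^{k,j}$ partition the terms of $F$. So only finitely many functions $a_{F,k}$ occur as $k$ varies.

Given $\Gamma$, now let $w=k/\nu$ be a **shortest** non-zero vector of $\Gamma^*$. By (4), $G$ lies on $|G|/\nu$ curves $\eta T_k$ with $\eta\in G$, each containing $\nu$ points of $G$. Moreover
$$\frac{|G|}{\nu}|k|\ll|G|^{1-1/n},\qquad|k|\ll|G|.\tag{6}$$
For $y>0$, call $\zeta\in G$ *$y$-low for $F$* if $a_{F,k}(\zeta)>0$ and $|F(\zeta)|\le e^{-y/2}a_{F,k}(\zeta)$.

**Lemma 11.** Fix non-zero Laurent polynomials $F,F'$ over $\overline{\mathbb Q}$.

**(a)** Suppose that each $\zeta$ in a set $\mathcal B\subset G$ is $y(\zeta)$-low for $F$. For fixed $K$ and all $t\ge0$,
$$\frac1{|G|}\sum_{\zeta\in\mathcal B}\big(\min(y(\zeta),K\ell)-t\big)^+\ll_K e^{-t/C}+\rho(\delta).$$

**(b)** Let $\mathcal Z$ be the set of zeros of $F$ on those curves $\eta T_k$, $\eta\in G$, on which $F$ does not vanish identically. There is $C$ such that, if $\zeta$ is $y$-low for $F$ and $y\ge C\ell$, then $|\alpha-\zeta|\le e^{-y/C}$ for some $\alpha\in\mathcal Z$.

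**(c)** We have
$$\sum_{\alpha\in\mathcal Z,\ F'(\alpha)\ne0}\log^+\frac1{|F'(\alpha)|}\ll|G|^{1-1/n}.$$

*Proof.* Let $r\ge2$ bound the number of terms of $F$.

(a) The function $a_{F,k}$ is constant on each circle $\{\eta\tau^k:|\tau|=1\}$. Suppose its value is $a>0$. The set of $\tau\in S^1$ with $|F(\eta\tau^k)|\le e^{-y/2}a$ has measure $\ll e^{-y/C}$ by (N). It is a union of $O(|k|)$ arcs or points, because $|F(\eta\tau^k)|^2$ is a trigonometric polynomial of degree $O(|k|)$. It therefore contains $O(\nu e^{-y/C}+|k|)$ points of $\mu_\nu$.

By (6), the number of $y$-low points of $G$ is $\ll|G|e^{-y/C}+|G|^{1-1/n}$. Integrate over $t\le y\le K\ell$ and use (1).

(b) Multiply $F(\zeta\tau^k)$ by a power of $\tau$ to obtain a polynomial $p$ with $p(0)\ne0$. It has degree $d\ll|G|$ and $r'\le r$ terms, and its largest coefficient has modulus $a=a_{F,k}(\zeta)$.

The numbers $p^{(i)}(1)$, $0\le i<r'$, are integer linear forms in the $r'$ non-zero coefficients. Their determinant is a non-zero Vandermonde determinant. Cramer's rule gives
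$$a\le e^{C_1\ell}\max_{i<r'}|p^{(i)}(1)|.$$
If $p(1)=0$, take $\alpha=\zeta$. Otherwise let $\varrho$ be the distance from $1$ to the nearest root of $p$. A root exists, since $|p(1)|<a$. Then $|p^{(i)}(1)|\le(d/\varrho)^i|p(1)|$, so
$$e^{y/2}\le e^{C_1\ell}\max(1,d/\varrho)^r.$$
If $y/\ell$ is large enough, this gives a root $\tau$ with $|\tau-1|\le e^{-y/(4r)}$. Since $|k|\ll|G|$, the point $\alpha=\zeta\tau^k$ has the required property.

(c) For $\eta\in G$, the coefficients of $F(\eta\tau^k)$ are sums of at most $r$ fixed algebraic numbers multiplied by roots of unity. If this polynomial is non-zero, its projective height is therefore $O(1)$. At an infinite place its Mahler measure is at most $r$ times its largest coefficient. At finite places Gauss's lemma applies. Hence the sum of the heights of its non-zero roots is $O(1)$.

Let $h(\alpha)$ be the sum of the heights of the coordinates of $\alpha$. Then $h(\eta\tau^k)\ll|k|h(\tau)$, and each curve carries $O(|k|)$ points of $\mathcal Z$. By (6),
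$$\sum_{\alpha\in\mathcal Z}h(F'(\alpha))\ll\sum_{\alpha\in\mathcal Z}(1+h(\alpha))\ll|G|^{1-1/n}.$$
Let $\mathbb K$ be a number field containing the coefficients of $F$ and $F'$. The set $\mathcal Z$ is stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb K)$. If $O$ is the orbit of a point $\alpha$ with $F'(\alpha)\ne0$, the definition of the height gives
$$\sum_{\alpha'\in O}\log^+\frac1{|F'(\alpha')|}\le[\mathbb K(\alpha):\mathbb Q]\,h(F'(\alpha))=[\mathbb K:\mathbb Q]\sum_{\alpha'\in O}h(F'(\alpha')).$$
Sum over the orbits. ∎

**Proposition 12.** Let $F_1,\dots,F_r$ be Laurent polynomials in $n$ variables over $\overline{\mathbb Q}$ with greatest common divisor $1$. There is a finite $U$ such that they have no common $U$-generic torsion zero, and such that the function
$$\psi(\zeta)=\begin{cases}\log^+\big(1/\max_i|F_i(\zeta)|\big)&\text{if $\zeta$ is $U$-generic},\\0&\text{otherwise}\end{cases}$$
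is tame and satisfies $\psi(\zeta)\ll N^{1-1/n}$ for $\zeta\in\mu_N^n$.

*Proof.* We may replace the family by two non-zero coprime linear combinations of its members. So assume $r=2$. We use induction on $n$. For $n=1$ there is no common zero, and $\psi$ is bounded.

Let $n\ge2$. For each $k\ne0$, the polynomials $F_i^{k,j}$ have greatest common divisor $1$. Up to monomial factors they lie in the group ring of $\mathbb Z^n\cap k^\perp$, which has rank $n-1$. Apply the induction hypothesis for one representative $k$ of each of the finitely many partitions of the terms, and add the resulting functions. We obtain a finite $U$ and a tame $\psi'$, with $\psi'\ll N^{1-1/(n-1)}$ on $\mu_N^n$, such that
$$\max_i a_{F_i,k}(\zeta)\ge e^{-\psi'(\zeta)}$$
for all $k\ne0$ and all $U$-generic torsion points $\zeta$. Enlarge $U$ so that (BMZ) holds for $F_1,F_2$.

Fix $\Gamma$ and put $\mathcal B=\{\zeta\in G:\psi(\zeta)>2\psi'(\zeta)\}$. Each $\zeta\in\mathcal B$ is $U$-generic, and is $\psi(\zeta)$-low for $F_1$ or for $F_2$. We claim that, for a sufficiently large constant $K$,
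$$\sum_{\zeta\in\mathcal B,\ \psi(\zeta)>K\ell}\psi(\zeta)\ll|G|^{1-1/n}.\tag{7}$$

By symmetry, consider only the points in this sum that are low for $F_1$. Lemma 11(b) gives a zero $\alpha\in\mathcal Z$ of $F_1$ with
$$|\alpha-\zeta|\le e^{-\psi(\zeta)/C}\le(2|G|)^{-K/C}.$$
Distinct elements of $\mu_{|G|}$ are at distance at least $4/|G|$. For large $K$, it follows that $\zeta\mapsto\alpha$ is injective and that $\alpha$ is $U$-generic. By (BMZ), $F_2(\alpha)\ne0$. On the other hand,
$$|F_2(\alpha)|\le|F_2(\zeta)|+O(|\alpha-\zeta|)\le e^{-\psi(\zeta)/C'}.$$
Lemma 11(c) now proves (7).

Outside $\mathcal B$ we have $\psi\le2\psi'$. On $\mathcal B$, use Lemma 11(a) where $\psi\le K\ell$, and (7) elsewhere. This proves tameness.

For the pointwise bound take $G$ to be the group generated by $\zeta$. Then $\psi(\zeta)$ is at most $2\psi'(\zeta)$, or at most $K\ell$, or bounded by (7). Each of these is $O(N^{1-1/n})$. ∎

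## 5. Torsion points near a hypersurface

In this section $f\in R$ is irreducible of rank $n\ge2$, and $V\subset(\mathbb C^*)^n$ is its zero set. We first note:

$(*)$ *No irreducible component of $V$ is invariant under a positive-dimensional subtorus.*

Indeed, the components are Galois conjugate, and subtori are defined over $\mathbb Q$. If $(*)$ failed, $V$ itself would be invariant under some $T_k$ with $k\ne0$. Since $f$ has rank $n$, for general $z\notin V$ the polynomial $f(z\tau^k)$ has at least two terms. It thus has a root $\tau\in\mathbb C^*$, which contradicts invariance.

### Proof of Theorem 3

Given $U$ and $C$, call $(\zeta,\zeta')$ a *bad pair* if, for some common $N$, both points lie in $\mu_N^n$, are $U$-generic, and satisfy the inequality of the theorem. Enlarging $U$ or $C$ shrinks the set of bad pairs. Let $p_1,p_2:(\mathbb C^*)^{2n}\to(\mathbb C^*)^n$ be the projections.

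**Claim.** For each torsion coset $H\subset(\mathbb C^*)^{2n}$ there are $U$ and $C$ such that the bad pairs in $H$ lie in finitely many $n$-dimensional torsion cosets, each mapped onto $(\mathbb C^*)^n$ by $p_1$.

We use induction on $d=\dim H$. If some $p_i(H)$ is a proper torsion coset, it lies in $\{z^u=1\}$ for some $u\ne0$. Putting $u$ in $U$ leaves no bad pairs in $H$. So assume that both projections are onto. If $d=n$ there is nothing to prove.

Let $d>n$. Write $H=\eta H_0$ with $\eta$ torsion, and choose an isomorphism $\iota:(\mathbb C^*)^d\to H_0$. The Laurent polynomials $F_i(z)=f(p_i(\eta\iota(z)))$, $i=1,2$, are non-zero and have algebraic coefficients. We show that they are coprime.

Suppose not. Then some irreducible $Z\subset H$ of dimension $d-1$ lies in $V\times V$. Let $T$ be the identity component of $H_0\cap\ker p_2$. It has dimension $d-n>0$. The hypersurface $H\cap p_2^{-1}(V)$ of $H$ is $T$-invariant. Since $T$ is connected, its component $Z$ is $T$-invariant too.

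The fibres of $p_1|_H$ have dimension $d-n$. So the closure of $p_1(Z)$ has dimension at least $n-1$, and is a component of $V$. It is invariant under $p_1(T)$. This torus has positive dimension, because $p_1$ is injective on $\ker p_2$. This contradicts $(*)$.

Now apply Proposition 12 to $F_1,F_2$, obtaining a finite $U'\subset\mathbb Z^d\setminus\{0\}$. If $\eta\iota(z)\in\mu_N^{2n}$, the order of $z$ divides $N\operatorname{ord}\eta$. If $z$ is also $U'$-generic, then
$$\max_i|F_i(z)|\ge\exp(-C'N^{1-1/d})\ge\exp(-C'N^{1-1/(2n)}).$$
For $C>C'$, every bad pair in $H$ therefore has $z^u=1$ for some $u\in U'$. These equations define finitely many torsion cosets of dimension $d-1$. The Claim follows by induction.

Apply the Claim to $H=(\mathbb C^*)^{2n}$. On each resulting coset, $p_1$ has finite fibres of constant size. Let $s$ be the sum of these sizes. If $\zeta$ is an exceptional point in $\mu_N^n$, every exceptional $\zeta'\in\mu_N^n$ forms a bad pair with it. So there are at most $s$ such $\zeta'$. ∎

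### Summing the small values

The common zero set of the $f^{k,j}$, for fixed $k\neq 0$, is $\{z:zT_k\subset V\}$. By $(*)$ it has codimension at least two. Apply Proposition 12 to each of these finitely many families. We obtain a finite $U$ and a tame $\psi'$ such that
$$a_{f,k}(\zeta)\ge e^{-\psi'(\zeta)},\qquad\psi'(\zeta)\ll(\operatorname{ord}\zeta)^{1-1/n}\tag{8}$$
for all $k\ne0$ and all $U$-generic torsion points $\zeta$. Enlarge $U$ so that Theorem 3 also holds.

**Lemma 13.** For each $\varepsilon>0$ there is $C_0\ge1$ such that, for every $X\ge1$, all but $O(X^\varepsilon)$ of the $U$-generic torsion points of order at most $X$ satisfy
$$\psi_f(\zeta)\le C_0\big(\log2X+\psi'(\zeta)\big).$$

*Proof.* Let $Y=\{\theta\in[0,1]^n:f(e^{2\pi i\theta})=0\}$. If $Y$ is empty, $\psi_f$ is bounded. So assume $Y\ne\emptyset$.

The function $a(\theta)=\min_{k\ne0}a_{f,k}(e^{2\pi i\theta})$ is Lipschitz. By (Ax), the image of any non-constant analytic semialgebraic arc in $Y$ lies in a positive-dimensional coset contained in $V$. So $a$ vanishes on every such arc. By curve selection, each point of $Y^{\rm alg}$ is a limit of points on such arcs. Hence $a=0$ on $Y^{\rm alg}$.

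Let $\zeta=e^{2\pi i\theta}$, with $\theta\in[0,1)^n$, be $U$-generic of order at most $X$. Suppose that $y=\psi_f(\zeta)>C_0\log2X$. If $C_0$ is large, (Ł) gives $\operatorname{dist}(\theta,Y)<e^{-cy}$ for a fixed $c>0$.

Let $\vartheta$ be given by (H) for $\varepsilon/2$. Let $\lambda$ be the largest power of two with $\lambda\log2X\le cy$. For large $C_0$ we have $\lambda\ge1/\vartheta$. By (3), $y\ll X$, so only $O(\log2X)$ values of $\lambda$ occur.

Apply (H) with height bound $2X$ to each of these values. Apart from $O(X^{\varepsilon/2}\log2X)$ points in total, we get
$$\operatorname{dist}(\theta,Y^{\rm alg})<(2X)^{-\vartheta\lambda}\le e^{-\vartheta cy/2}.$$
Then $e^{-\psi'(\zeta)}\le a(\theta)\ll e^{-\vartheta cy/2}$, so $y\ll1+\psi'(\zeta)$. Enlarge $C_0$ if necessary. ∎

**Proposition 14.** Fix $s$ at least as large as in Theorem 3. Let $N$ be the exponent of $G$, and let $\sigma$ be the sum of the $s$ largest terms of $(\psi_f(\zeta))_{\zeta\in G}$. For every $\varepsilon>0$ and all $t\ge0$,
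$$\frac{\sigma-st}{|G|}\le I_G(\psi_f,t)\le\frac\sigma{|G|}+O\Big(e^{-t/C}+\rho(\delta)+\frac{N^{1-1/(2n)+\varepsilon}}{|G|}\Big).$$

*Proof.* The lower bound is immediate. For the upper bound, split $G$ into four parts.

1. The points that are not $U$-generic contribute $O(1/\delta)$, by (2) and (3).
2. There are $O(N^\varepsilon)$ exceptions to Lemma 13 with $X=N$. By Theorem 3, all but $s$ of them have $\psi_f\ll N^{1-1/(2n)}$. The sum of $\psi_f$ over these exceptions is thus at most $\sigma+O(N^{1-1/(2n)+\varepsilon})$.
3. The other points with $\psi_f\le2C_0\psi'$ contribute $O(e^{-t/C}+\rho(\delta))$, since $\psi'$ is tame.
4. Each remaining point satisfies $\psi_f\le C_0\ell+\psi_f/2$, so $\psi_f\le2C_0\ell$. It also satisfies $\psi_f>2\psi'$, so it is $\psi_f(\zeta)$-low for $f$ by (8). By Lemma 11(a), these points contribute $O(e^{-t/C}+\rho(\delta))$. ∎

## 6. Proof of Theorems 1 and 2

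For $0\ne f\in R$ put
$$D_f(\Gamma)=m(f)-\frac1{|G|}\sum_{\zeta\in G,\ f(\zeta)\ne0}\log|f(\zeta)|.$$

**Lemma 15.** For every sufficiently large constant $K$ and $t=K\log(\delta+2)$,
$$D_f(\Gamma)=I_G(\psi_f,t)+O_K(\rho(\delta)).$$

*Proof.* We may assume that $|f|$ is non-constant on $(S^1)^n$. Each level set $\{|f|=y\}\subset(S^1)^n$ is then real algebraic, of bounded degree and of dimension at most $n-1$. By (YC), its $O(1/\delta)$-neighbourhood has Haar measure $O(1/\delta)$, uniformly in $y$.

The Voronoi cells of $\Gamma^*$ have diameter $O(1/\delta)$. They tile $(S^1)^n$ by $|G|$ connected sets of equal measure, one around each point of $G$. A tile meeting both $\{|f|\le y\}$ and its complement meets the level set. Therefore the proportion of $G$ in $\{|f|\le y\}$ differs from the Haar measure of that set by $O(1/\delta)$.

Put $g_t=\max(\log|f|,-t)$. Integrating this comparison with respect to $\log y$ gives
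$$\frac1{|G|}\sum_{\zeta\in G}g_t(\zeta)=\int g_t+O\Big(\frac{t+1}\delta\Big).$$

Choose a fixed $k$ that separates the exponents of $f$. Applying (N) on each circle $\{z\tau^k:|\tau|=1\}$ and averaging over $z$ shows that $\{|f|<e^{-y}\}$ has measure $\ll e^{-y/C}$. Hence $\int g_t=m(f)+O(e^{-t/C})$.

Where $f\ne0$ we have $\log|f|=g_t-(\psi_f-t)^+$. By (L) and (2), the zeros of $f$ contribute $O(t/\delta)$ to the average of $g_t$. The lemma follows. ∎

By Proposition 7, together with (L), (2) and (3),
$$E(\Gamma)=\sum_fm_fD_f(\Gamma)+O(\rho(\delta)),\tag{9}$$
where $f$ runs over the irreducible factors of $\Delta$. The quantity $D_f$ is unchanged if we replace $(\mathbb Z^n,\Gamma)$ by $(L_f,\Gamma\cap L_f)$. Also $\langle\Gamma\cap L_f\rangle\gg\delta$ when $L_f\ne0$.

**Non-critical factors.** We show that $D_f(\Gamma)=O(\rho(\delta))$. For rank $0$ we have $D_f=0$. In the other cases it suffices, by Lemma 15, to show that $\psi_f$ is tame.

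If $f$ has rank $1$, we may take $n=1$. Then $a_{f,k}\ge1$ on $S^1$, so each point with $\psi_f(\zeta)>0$ is $\psi_f(\zeta)$-low. By (B), $\psi_f\ll\ell$ on $G$. Lemma 11(a) gives tameness.

If $f$ is atoral, take $g$ as in the definition. Then $f$ and $g$ are coprime. By (Ł), $\max(|f|,|g|)\ll|f|^{1/C}$ on $(S^1)^n$. Let $U$ and $\psi$ be given by Proposition 12 for $f,g$. At $U$-generic points, $\psi_f\ll1+\psi$. The other points contribute $O(1/\delta)$ by (2) and (3). So $\psi_f$ is tame.

**Critical factors.** Let $f$ be critical of rank $d$. Apply Proposition 14 and Lemma 15 in $L_f\cong\mathbb Z^d$, with $K$ large. The term $st/|A_f|$ is $O(\rho(\delta))$. We obtain
$$-C\rho(\delta)\le D_f(\Gamma)-\frac{\sigma_f(\Gamma)}{|A_f|}\le C\rho(\delta)+C\frac{N_f^{1-1/(2d)+\varepsilon}}{|A_f|}.\tag{10}$$

By (3), $0\le\sigma_f(\Gamma)\ll\varphi(N_f)$. Take $\varepsilon=1/(4d)$ and use $N^{1-1/(4d)}\ll\varphi(N)$. Then (9) and (10) give Theorem 1.

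For $\varepsilon<1/(2d)$, the last fraction in (10) is at most $|A_f|^{-1/(2d)+\varepsilon}$. This is $O(\delta^{-1/2+d\varepsilon})$, since $|A_f|\gg\delta^d$. Renaming $\varepsilon$ gives Theorem 2. ∎

## 7. Proofs of the corollaries

**Corollary 4.** If $\Gamma\subset q\mathbb Z^n$, then $\delta\ge q$ and $\Gamma\cap L_f\subset qL_f$. For a critical $f$ of rank $d\ge2$, the group $A_f$ therefore surjects onto $(\mathbb Z/q)^d$. Every cyclic subgroup of $A_f$ then has index at least $q$, so $N_f/|A_f|\le1/q$. Apply Theorem 1.

For optimality take $M=R/((x_1-1)^2)$ and $\Gamma=q\mathbb Z^n$. Then $m(\Delta)=0$ and $M\otimes\mathbb Z[A]\cong(\mathbb Z\oplus\mathbb Z/q)^{q^{n-1}}$. Thus $|E(\Gamma)|=(\log q)/q$. ∎

**Corollary 5.** For each critical $f$, identify $L_f$ with $\mathbb Z^d$ and take $U$ as in (8). Suppose that $|E(\Gamma)|>\kappa$ and $\delta\ge\delta_0$, with $\delta_0$ large. By Theorem 2, there are a critical $f$ and a character $\zeta$ of $A_f$ with $\psi_f(\zeta)\ge\kappa'|A_f|$. Here $\kappa'>0$ depends only on $M$ and $\kappa$. By (2) and (3), characters that are not $U$-generic have $\psi_f\ll|A_f|/\delta$. So $\zeta$ is $U$-generic.

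Accordingly, let $\mathcal E_f$ consist of the finite-index $\Lambda\subset L_f$ such that $L_f/\Lambda$ has a $U$-generic character $\zeta$ with $\psi_f(\zeta)\ge\kappa'[L_f:\Lambda]$. Call $\zeta$ a *witness* for $\Lambda$.

By (3), a witness generates a subgroup of bounded index in the character group of $L_f/\Lambda$. The quotient of $(\mathbb Q/\mathbb Z)^d$ by a finite subgroup is again isomorphic to $(\mathbb Q/\mathbb Z)^d$, which has boundedly many subgroups of bounded order. So each $\zeta$ is a witness for $O(1)$ subgroups.

1. Witnesses for subgroups of index $j$ lie in $\mu_j^d$. For large $j$, Theorem 3 allows at most $s$ of them.
2. For large $X$, witnesses for subgroups of index in $(X/2,X]$ violate the inequality of Lemma 13, by (8). So there are $O(X^\varepsilon)$ of them. Sum over dyadic ranges.
3. Consider the members of a chain that lie in $\mathcal E_f$ and have index in $[X^{1-1/(4d)},X]$. Their witnesses all lie in $\mu_j^d$, where $j\le X$ is the largest of these indices. They satisfy $\psi_f\ge\kappa'X^{1-1/(4d)}$. For large $X$, Theorem 3 allows at most $s$ of them. The indices from a fixed constant up to $X$ are covered by $O(\log\log X)$ ranges of this form.

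Finally let $n=2$, so that $L_f=\mathbb Z^2$ for all critical $f$. A subgroup with $\delta<\delta_0$ contains one of finitely many vectors $u\ne0$. The group $\mathbb Z^2/\mathbb Zu$ is the product of $\mathbb Z$ and a fixed finite group. It has boundedly many subgroups of any given index. Together with part 1, this proves the last assertion. ∎

**Corollary 6.** The value of $f$ at a character of $A_f$ is a sum of a fixed number of elements of $\mu_{2N_f}$. The stated lower bound therefore gives $\sigma_f(\Gamma)=o(N_f)$, since $N_f\to\infty$ with $\delta$. Theorem 2 then gives the limit conjecture.

Conversely, let $F=x_1+\dots+x_r$. Suppose that $\zeta_j\in\mu_{N_j}^r$ satisfy $0<|F(\zeta_j)|\le e^{-\kappa N_j}$, with $\kappa>0$ and $N_j\to\infty$. Choose a torsion coset of minimal dimension $d$ containing infinitely many terms of the sequence, and pass to that subsequence. Then $d\ge1$, because the values $F(\zeta_j)$ are non-zero and tend to zero.

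Write $\zeta_j=\eta\iota(z_j)$ as in the proof of Theorem 3, and put $\Gamma_j=\{u\in\mathbb Z^d:z_j^u=1\}$. By minimality of $d$, we have $\langle\Gamma_j\rangle\to\infty$. Also $[\mathbb Z^d:\Gamma_j]=\operatorname{ord}z_j\ll N_j$.

Let $P$ be the product of the Galois conjugates of the Laurent polynomial $F(\eta\iota(z))$. It is non-zero and has integer coefficients. By (L), $0<|P(z_j)|\ll e^{-\kappa N_j}$ for large $j$. Lemma 15 gives $\liminf_jD_P(\Gamma_j)>0$. By Proposition 7, the limit conjecture fails for the module $\mathbb Z[\mathbb Z^d]/(P)$. ∎
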